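\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\dtv}{\mathsf{dist}_{\mathsf{TV}}}
\newcommand{\ded}{\mathsf{dist}_{\mathsf{edit}}}
\newcommand{\alt}{\mathsf{alt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inn}[1]{\langle #1\rangle}

\title{Optimal Distribution Testing Under the Parity Trace}
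\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the \emph{parity trace}, a model due to Ferreira Pinto and Harms, a distribution tester sees
only the parities of its sample points, listed in sorted order. We determine the sample complexity
of three problems up to constant factors.
\begin{enumerate}
\item Testing uniformity of a distribution on $[n]$ takes
$\Theta((n/\epsilon)^{4/5}+\sqrt n/\epsilon^2)$ samples. The previous upper and lower bounds both
lost polylogarithmic factors.
\item If the input is not promised to be supported on $[n]$, the answer (in edit distance) changes to
$\Theta(n^{8/9}/\epsilon^{4/9}+\sqrt n/\epsilon^2)$. No sublinear bound was known.
\item Distribution-free sample-based testing of $k$-alternating functions, which is equivalent to
testing support size under the parity trace, takes $\Theta(k/(\epsilon\log k))$ samples. Thus unions
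of intervals are easier to test than to learn.
\end{enumerate}
\end{abstract}

\section{Introduction}

Draw a sample from an unknown distribution on the positive integers, sort it, and erase everything
about each point except its parity. What can still be decided about the distribution? Ferreira Pinto
and Harms \cite{FH23} posed this question and connected it to sample-based property testing and to
trace reconstruction. They left three basic problems without a tight bound.

\paragraph*{1. Testing uniformity.}
The main theorem of \cite{FH23} is that testing uniformity on $[n]$ takes
$\widetilde\Theta((n/\epsilon)^{4/5}+\sqrt n/\epsilon^2)$ samples. Their tester uses
$O((n/\epsilon)^{4/5}\log^{7/5}n)$ samples when $\epsilon=\Omega(n^{-1/4}\log^3 n)$, and
$O(n\log n+\sqrt n/\epsilon^2)$ otherwise. Their lower bound is
$\Omega((n/\epsilon)^{4/5}/\log^4 n+\sqrt n/\epsilon^2)$. They list the logarithmic factors, and the
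need for several preliminary tests, as defects to be removed.

\paragraph*{2. Testing uniformity without a promise.}
That theorem assumes the input is supported on $[n]$, an assumption the tester cannot check by
looking at the sample points. For arbitrary inputs, the only upper bound was
$O(n/\epsilon+n/(\epsilon^2\log n))$, obtained through learning \cite[\S6.7]{FH23}.

\paragraph*{3. Testing $k$-alternating functions.}
Testing support size under the parity trace is equivalent to distribution-free sample-based testing
of $k$-alternating functions \cite[\S6.8]{FH23}. The complexity was known to lie between
$\Omega(k/(\epsilon\log k))$ and the $O(k/\epsilon)$ cost of learning, and \cite{FH23} single out this
gap as the next problem to solve.

\paragraph*{This paper.}
We give tight bounds for all three problems. To our knowledge, the bounds above were the best
available. Testers succeed with probability $2/3$, and $\epsilon_0>0$ denotes an absolute constant.

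\subsection{Distribution Testing under the Parity Trace}

The \emph{parity trace} of a sample $x_1\le\dots\le x_m$ is the sequence of parities of
$x_1,\dots,x_m$. Write $\mu_n$ for the uniform distribution on $[n]$. A uniformity tester receives the
parity trace of $m$ independent samples from $\pi$. It must accept if $\pi=\mu_n$, and reject if $\pi$ is
$\epsilon$-far from $\mu_n$.

\begin{theorem}\label{thm:promise}
Let $n\ge2$ and $0<\epsilon\le\epsilon_0$. Under the parity trace, testing uniformity of distributions
on $[n]$ in total variation (TV) distance has sample complexity
\[
  \Theta\left(\Big(\frac n\epsilon\Big)^{4/5}+\frac{\sqrt n}{\epsilon^2}\right).
\]
\end{theorem}

For unrestricted inputs TV distance is unsuitable, because a shift by two is invisible in the trace.
We use the \emph{edit distance} of \cite{FH23}, recalled in Section~\ref{sec:strings}. On inputs
supported on $[n]$, the two distances to $\mu_n$ agree within a factor of two. The next theorem
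therefore concerns the same problem with the promise removed.

\begin{theorem}\label{thm:free}
Let $n\ge2$ and $0<\epsilon\le\epsilon_0$. Under the parity trace, testing whether a distribution on
$\mathbb N$ equals $\mu_n$ or is $\epsilon$-far from $\mu_n$ in edit distance has sample complexity
\[
  \Theta\left(\frac{n^{8/9}}{\epsilon^{4/9}}+\frac{\sqrt n}{\epsilon^2}\right).
\]
\end{theorem}

So the promise is worth a polynomial factor for constant $\epsilon$, and only a constant factor once
$\epsilon\le n^{-1/4}$, where both problems cost the same as ordinary uniformity testing. Each upper
bound holds for all $\epsilon\in(0,1)$, and is achieved by comparing one statistic to a threshold.

\subsection{Distribution-Free Sample-Based Property Testing}

A function $f:\R\to\{\pm1\}$ is \emph{$k$-alternating} if it changes sign at most $k$ times. A
distribution-free sample-based tester receives pairs $(\bm x,f(\bm x))$, with $\bm x$ drawn from an
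unknown distribution $\mathcal D$. It must accept if $f$ is $k$-alternating, and reject if $f$ disagrees
with every $k$-alternating function on more than $\epsilon$ of the mass of $\mathcal D$.

\begin{theorem}\label{thm:alt}
For all $k\ge2$ and $\epsilon\in(0,1)$, the $k$-alternating functions have a distribution-free
sample-based tester using $O(k/(\epsilon\log k))$ samples.
\end{theorem}

For $\epsilon\le\epsilon_0$ this matches the lower bound $\Omega(k/(\epsilon\log k))$ of
\cite{BFH21,FH23}. By the equivalence above, it also settles the complexity of testing support size
under the parity trace.

Substituting Theorems~\ref{thm:free} and~\ref{thm:alt} into the reductions of \cite[\S7.1]{FH23}
improves their testers in the trace reconstruction model. One deletion-channel trace of expected length
$O(n^{8/9}/\epsilon^{4/9}+\sqrt n/\epsilon^2)$ suffices to test whether an arbitrary string consists of $n$
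equal blocks. Expected length $O(n/(\epsilon\log n))$ suffices to test whether it has at most $n$ blocks.

\paragraph*{Related Work.}
The closest results to Theorem~\ref{thm:alt} concern functions that equal $1$ on at most $k$ points.
For that class, Ferreira Pinto and Harms \cite{FH26} proved an upper bound of
$O(k\log(1/\epsilon)/(\epsilon\log k))$ using the polynomial method of Wu and Yang \cite{WY19}, and
Wang \cite{Wan26} recently obtained the optimal $\Theta(k/(\epsilon\log k))$. Those testers can see
which sample points coincide, whereas ours cannot see which points share an interval. Halfspaces
behave differently: Chen et al.\ \cite{CFH26} showed that testing them is as hard as learning them.

\subsection{Proof Overview}

\paragraph*{Upper bounds.}
View the input as a $\pm1$-valued step function $f$, sampled by a unit-rate Poisson process. The
uniform distribution becomes a square wave with blocks of length $\lambda\approx m/n$. Let $u(t)$ and
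$v(t)$ be the expected labels of the nearest sample points to the left and right of $t$. The integral of
a fixed polynomial in $f,u,v$ can be estimated with standard deviation $O(\sqrt m)$. We look for such an
integral that is minimized by the square wave.

With the promise, $\int u^2$ works, with a gap of order $\lambda^2\epsilon^2m$. Estimating it amounts to
counting runs, as in the classical test of Wald and Wolfowitz \cite{WW40}, whereas \cite{FH23} count
collisions inside runs. The optimality of equal blocks parallels known results on periodic minimizers
in one dimension \cite{Mul93,GLL06}.

Without the promise, a few extra blocks can restore the expected number of runs. We use instead that
$(f-u)(f-v)$ is constant on the square wave. The mean square deviation from this constant, plus a
correction that penalizes short spurious blocks, has a gap of order $\lambda^4\epsilon^2m$. Forcing a word
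by a sum of squares of subsequence statistics appears in work of H\`an, Kiwi and Pavez-Sign\'e
\cite{HKP21}. Here the degree must stay bounded as the number of blocks grows, and we need a
quantitative gap. The nonnegativity of the correction is an inequality of Landau--Kolmogorov type
(compare \cite{Are75}).

When $m\gg n$, we average the statistic over subsamples of size $\Theta(n)$. Because its mean is
nonnegative on all admissible inputs, the leading term of the variance is controlled by the mean.

\paragraph*{Lower bounds.}
As in \cite{FH23}, we perturb short pieces of the square wave independently. With the promise, any two
samples from a piece are uninformative. Without it, a rare piece with extra blocks makes any
\emph{four} samples uninformative. To avoid logarithmic losses we cut the trace into segments made of a
geometric number of pieces, so that every word is possible in every segment.

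\paragraph*{Alternating functions.}
We use the link between noise sensitivity and unions of intervals \cite{KR00,BBBY12}, in the
smooth-and-threshold form of Neeman \cite{Nee14}. In the spirit of \cite{WY19,FH26}, a polynomial of
degree $\Theta(\log k)$ lets us measure noise sensitivity at a scale $\log k$ times finer than the
spacing of the sample.

\subsection{Discussion \& Open Problems}

Our bounds are for constant success probability, and we do not determine the optimal dependence on the
failure probability. It is also open how many samples are needed to test identity to a general reference
distribution under the parity trace. We do not address the confused collector model of \cite{FH23}.

\section{Preliminaries and Common Framework for Upper Bounds}

Logarithms are natural, $z_+=\max\{z,0\}$, and $|S|$ is the Lebesgue measure of $S\subseteq\R$. Implied
constants are absolute. We record odd elements as $+1$ and even elements as $-1$.

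\subsection{Fractional Strings and Edit Distance}\label{sec:strings}

A \emph{fractional string} $s_1^{x_1}\cdots s_\ell^{x_\ell}$, with signs $s_i$ and exponents $x_i\ge0$, is the
step function on $[0,T]$, $T=\sum_i x_i$, whose $i$-th \emph{block} has length $x_i$ and value $s_i$. For
$x\in\R_{\ge0}^\ell$, let $f_x$ be the string with exponents $x$ and signs $+,-,+,\dots$. The \emph{Poisson
trace} of a string lists its values at the points of a unit-rate Poisson process on $[0,T]$. Thus the parity
trace of $\Poi(m)$ samples from $\pi$ is the Poisson trace of $f_{m\pi}$. We use Poisson sample sizes
throughout. Converting to or from fixed sample sizes costs a constant factor in samples and $0.01$ in
success probability \cite[Appendix A]{FH23}.

The edit distance $\ded(\pi,\pi')$ is the least cost of turning $f_\pi$ into $f_{\pi'}$ by deleting and
inserting material, at cost $1/2$ per unit length. As in \cite{FH23}, it is defined for finitely supported
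distributions; none of our bounds depends on the size of the support. A \emph{subsequence} of a string is
obtained by decreasing its exponents. The material that survives a sequence of edits is a common
subsequence, so
\[
  \ded(\pi,\pi')=1-\sup\{\text{length of a common subsequence of $f_\pi$ and $f_{\pi'}$}\}.
\]
In particular $\ded\le\dtv$. The following converse appears in \cite{FH23} for $\pi$ supported on $[n]$,
with a different constant. In that case its left side equals $\dtv(\pi,\mu_n)$.

\begin{fact}\label{fact:edit}
Every $\pi$ satisfies $\sum_i(\pi(i)-1/n)_+\le2\,\ded(\pi,\mu_n)$.
\end{fact}
\begin{proof}
Fix a common subsequence of length $1-\delta$. Suppose the first and last blocks of $f_{\mu_n}$ matched to
block $i$ of $f_\pi$ have indices $a$ and $a+2j$. The matched length is at most $(j+1)/n$, and the $j$
intervening blocks of the opposite sign are entirely unmatched. So $(\pi(i)-1/n)_+$ is at most the unmatched
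length in block $i$ plus the length of these $j$ blocks. (If block $i$ is entirely unmatched, take $j=0$.)
Different $i$ use different intervening blocks, and each string has unmatched length $\delta$.
\end{proof}

\subsection{Poisson Random Variables}

We use the following standard facts \cite[Chapters 4 and 18]{LP17}. Let $\bm\eta$ be a Poisson process with
intensity $\nu$, and let $H$ grow at most polynomially in the number of points. The \emph{Mecke equation}
states that $\E\sum_{t\in\bm\eta}G(t,\bm\eta\setminus t)=\int\E\,G(t,\bm\eta)\,d\nu(t)$, and similarly for pairs of
points. The \emph{Poincar\'e inequality} states that
\begin{equation}\label{eq:poincare}
  \Var[H(\bm\eta)]\le\int\E\big(H(\bm\eta\cup t)-H(\bm\eta)\big)^2d\nu(t)
  =\E\sum_{t\in\bm\eta}\big(H(\bm\eta)-H(\bm\eta\setminus t)\big)^2 .
\end{equation}
Finally, let $\bm N$ have independent coordinates $\bm N_i\sim\Poi(x_i)$. The \emph{mean function}
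$F(x)=\E\,H(\bm N)$ is entire, $\partial_iF(x)=\E[H(\bm N+e_i)-H(\bm N)]$, and the Fock space representation
gives, in multi-index notation,
\begin{equation}\label{eq:fock}
  \Var[H(\bm N)]=\sum_{\alpha\ne0}\frac{x^\alpha}{\alpha!}\big(\partial^\alpha F(x)\big)^2 .
\end{equation}

\begin{lemma}[Averaging over subsamples]\label{lem:average}
Suppose $F\ge0$ on $\R_{\ge0}^\ell$. Fix $x$ with positive coordinates, and $\sigma>0$ such that
$\Var[H(\bm N)]\le\sigma^2$ and $|\partial_iF(x)|\le\sigma$ for all $i$. For $0<\rho\le1$, let
$\bm N_i'\sim\Poi(x_i/\rho)$ and $\bm N_i\sim\Bin(\bm N'_i,\rho)$, independently over $i$. Then
$\bm Z=\E[H(\bm N)\mid\bm N']$ satisfies
\[
  \E\bm Z=F(x),\qquad \Var[\bm Z]\le4\rho\sigma F(x)+\rho^2\sigma^2 .
\]
\end{lemma}
\begin{proof}
Let $A^2=\sum_ix_i(\partial_iF(x))^2$, so $A\le\sigma$ by \eqref{eq:fock}. As a function of $\bm N'$, the
statistic $\bm Z$ has mean function $y\mapsto F(\rho y)$. Applying \eqref{eq:fock} at $y=x/\rho$ gives
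\[
  \Var[\bm Z]=\sum_{\alpha\ne0}\rho^{|\alpha|}\frac{x^\alpha}{\alpha!}\big(\partial^\alpha F(x)\big)^2
  \le\rho A^2+\rho^2\sigma^2 .
\]
Put $z_i=-x_i\,\partial_iF(x)/(2\sigma)$. Then $x+z\ge0$, and $\gamma:=\sum_iz_i^2/x_i=A^2/(4\sigma^2)\le1$.
Expand $F(x+z)$ in a Taylor series, and bound the terms with $|\alpha|\ge2$ by Cauchy--Schwarz and
\eqref{eq:fock}:
\[
  0\le F(x+z)\le F(x)-\frac{A^2}{2\sigma}+\sigma\sqrt{e^\gamma-1-\gamma}
  \le F(x)-\frac{A^2}{2\sigma}+\sigma\gamma=F(x)-\frac{A^2}{4\sigma}.
\]
Hence $A^2\le4\sigma F(x)$.
\end{proof}

\subsection{The Test Statistic}

Fix $0<\lambda\le1/10$ and put $\tau=\tanh(\lambda/2)$. Then $\lambda/3\le\tau\le\lambda/2$ and
$\lambda=\log\frac{1+\tau}{1-\tau}$. For a string $f$ of any length $T$, define $u,v:[0,T]\to(-1,1)$ by
\begin{equation}\label{eq:uv}
  u'=f-u,\quad u(0)=-\tau;\qquad\qquad v'=v-f,\quad v(T)=(-1)^n\tau .
\end{equation}
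Let $f^*=f_{n\lambda\mu_n}$ be the string with $n$ blocks of length $\lambda$. The boundary values are chosen so
that, at distance $t$ from the start of any block of $f^*$ with sign $s$,
\begin{equation}\label{eq:ideal}
  1-su=(1+\tau)e^{-t},\qquad 1-sv=(1-\tau)e^{t}.
\end{equation}

\begin{definition}
A \emph{local functional} has the form
\[
  \Phi(f)=\int_0^TP(f,u,v)\,dt+B_0(v(0))+B_1(u(T))+b .
\]
Here $b$ is any real number, and $P(\pm1,\cdot,\cdot)$, $B_0$, $B_1$ are polynomials of degree at most $3$ in
each variable, with coefficients bounded by an absolute constant.
\end{definition}

\begin{lemma}\label{lem:estimate}
Let $\Phi$ be local and $m\ge4T>0$, and put $\xi=T\sqrt{T+1}/m$. There is a statistic $\bm Z$ of the parity
trace of $\Poi(m)$ samples with the following property. If $\pi$ is supported on $[\ell]$ and $\Phi(f_x)\ge0$
for all $x\in\R_{\ge0}^\ell$, then
\[
  \E\bm Z=\Phi(f_{T\pi}),\qquad\Var[\bm Z]=O\big(\xi\,\Phi(f_{T\pi})+\xi^2\big).
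\]
\end{lemma}
\begin{proof}
First sample a string $f$ of length $T$ at rate $4$, and give each point a uniformly random color in
$\{0,1,2,3\}$. The color classes are independent unit-rate processes. For $c\in\{1,2,3\}$, let $\bm U_c(t)$ be
the label of the last point of color $c$ before $t$, or $-\tau$ if there is none. Let $\bm V_c(t)$ be the label
of the first such point after $t$, or $(-1)^n\tau$ if there is none. For fixed $t$ these six variables are
independent. Moreover
\[
  \E\,\bm U_c(t)=\int_0^te^{-(t-r)}f(r)\,dr-\tau e^{-t}=u(t),
\]
and likewise $\E\,\bm V_c(t)=v(t)$. In the formula for $\Phi$, replace each $u^i$ by $\bm U_1\cdots\bm U_i$, each
$v^j$ by $\bm V_1\cdots\bm V_j$, and the integral by a sum over the points of color $0$. The result $\bm H$
depends only on the colored trace, and $\E\bm H=\Phi(f)$ by the Mecke equation.

Adding a point of color $0$ changes $\bm H$ by $O(1)$. Adding a point of color $c\neq 0$ affects only the
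boundary terms and the summands lying between its two neighbors of color $c$. The number of such summands is
dominated by a sum of two geometric variables of mean $1$. So in all cases the change has second moment
$O(1)$, and $\Var[\bm H]=O(T)$ by \eqref{eq:poincare}.

Let $H$ be the average of $\bm H$ over the colorings, viewed as a function of the sample counts on the support
of $\pi$. Its mean function is $F(x)=\Phi(f_{x/4})\ge0$. At $x=4T\pi$, its variance is $O(T)$ and
$|\partial_iF(x)|=O(1)$. Apply Lemma~\ref{lem:average} with $\sigma=O(\sqrt{T+1})$ and $\rho=4T/m$. The resulting
$\bm Z$ is the average of $\bm H$ over random colored subsequences of the observed trace, so it can be computed
from the trace.
\end{proof}

\subsection{Shared Analysis}

For $d\in\{3,5\}$, define
\[
  M_d=\left(\frac{n^{d-1}}{\epsilon^2}\right)^{2/(2d-1)},\qquad\text{so that}\qquad
  M_3=\Big(\frac n\epsilon\Big)^{4/5},\quad M_5=\frac{n^{8/9}}{\epsilon^{4/9}} .
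\]

\begin{proposition}\label{prop:tester}
Let the admissible inputs be either all distributions on $[n]$, or all finitely supported distributions.
Suppose that for every $\lambda\le1/10$ there is a local functional $\Phi$ such that, with $T=n\lambda$:
\begin{enumerate}
\item $\Phi(f^*)=0$, and $\Phi(f_x)\ge0$ for every nonnegative multiple $x$ of an admissible input;
\item $\Phi(f_{T\pi})\ge\Gamma:=c\lambda^{d-1}T\epsilon^2$ for every admissible $\epsilon$-far $\pi$, where $c>0$ is an
absolute constant.
\end{enumerate}
Then $O(M_d+\sqrt n/\epsilon^2)$ samples suffice to test uniformity.
\end{proposition}
\begin{proof}
Let $m=C(M_d+\sqrt n/\epsilon^2)$ for a large constant $C$, and let $\lambda=\min\{1/10,\,m/(4n)\}$, so $m\ge4T$.
The tester accepts if and only if the statistic of Lemma~\ref{lem:estimate} satisfies $\bm Z<\Gamma/2$. By
Chebyshev's inequality, it errs with probability $O(\xi/\Gamma+\xi^2/\Gamma^2)$ in both cases. Now
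\[
  \frac\xi\Gamma=\frac{\sqrt{T+1}}{c\,m\lambda^{d-1}\epsilon^2}.
\]
If $\lambda=1/10$, this is $O(\sqrt n/(m\epsilon^2))$. Otherwise $T=m/4\ge1$, and it is
$O(n^{d-1}/(m^{d-1/2}\epsilon^2))=O((M_d/m)^{d-1/2})$. Both are $O(1/C)$.
\end{proof}

\section{Testing Uniformity in the Parity Trace Model}

Let $\psi(x)=x-2\tanh(x/2)$. Then $\psi'(x)=\tanh^2(x/2)$, so $\psi$ is convex on $[0,\infty)$ and
$\psi'(\lambda)=\tau^2$. Define the local functional
\[
  \Phi_1(f)=\int_0^T(u^2-\tau^2)\,dt-n\big(\psi(\lambda)-\lambda\tau^2\big).
\]

\begin{lemma}\label{lem:promise}
We have $\Phi_1(f^*)=0$, and $\Phi_1(f_x)\ge\frac\lambda{12}\sum_{i=1}^n(\lambda-x_i)_+^2$ for all $x\in\R_{\ge0}^n$.
\end{lemma}
\begin{proof}
On a block of sign $s$ and length $x_i$, we have $su=1-ye^{-t}$ for some $y$, where $t$ is measured from the
start of the block. Hence
\[
  \int_{\text{block}}u^2=x_i-2y(1-e^{-x_i})+\tfrac12y^2(1-e^{-2x_i})\ge\psi(x_i),
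\]
with equality at the minimizer $y=1+\tanh(x_i/2)$. Summing over the blocks,
\[
  \Phi_1(f_x)\ge\sum_{i=1}^n\big[\psi(x_i)-\psi(\lambda)-\psi'(\lambda)(x_i-\lambda)\big].
\]
By \eqref{eq:ideal}, equality holds for $f^*$. Every summand is nonnegative by convexity. Since
$\psi''(r)\ge r/4$ on $[0,1/10]$, a summand with $x_i<\lambda$ is at least
\[
  \int_{x_i}^\lambda(r-x_i)\frac r4\,dr=\frac{(\lambda-x_i)^2(2\lambda+x_i)}{24}\ge\frac{\lambda(\lambda-x_i)^2}{12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:promise}]
Let $x=T\pi$ with $T=n\lambda$. Then $\sum_i(\lambda-x_i)_+=T\,\dtv(\pi,\mu_n)$. By Lemma~\ref{lem:promise} and
Cauchy--Schwarz, an $\epsilon$-far input has $\Phi_1(f_x)\ge\lambda T^2\epsilon^2/(12n)=\lambda^2T\epsilon^2/12$. Apply
Proposition~\ref{prop:tester} with $d=3$.
\end{proof}

\section{Promise-Free Testing of Uniformity}

Put $g=(u+v)/2$ and $h=(v-u)/2$. By \eqref{eq:uv},
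\[
  g'=h,\qquad h'=g-f,\qquad u=g-h,\qquad |g|,|h|\le1,\qquad |h'|\le2 .
\]
On each block, $g=f+c_1e^t+c_2e^{-t}$, so $g$ has finitely many zeros. Define
\begin{align*}
  \Psi&=(f-u)(f-v)-(1-\tau^2)=\tau^2-h^2+g^2-2fg,\\
  \Phi_2(f)&=\int_0^T\Psi^2\,dt+\int_0^T(h^2+g^2-fg)\,\Psi\,dt+4g(0)^2+4g(T)^2 .
\end{align*}
This functional is local, because $\Psi$ has degree one in each of $u,v$, and $u(0),v(T)$ are constants. By
\eqref{eq:ideal}, the string $f^*$ has $\Psi=0$ and $g(0)=g(T)=0$. Hence $\Phi_2(f^*)=0$.

We show that $\Phi_2$ is nonnegative, then that a small value bounds an error term $E$, and finally that $E$
bounds the edit distance.

\subsection{Nonnegativity of the Functional}

Let $\cW=\{t:f(t)g(t)<0\}$ and $\Psi_0=\tau^2-h^2+g^2-2|g|$. The function $\Psi_0$ is Lipschitz, and away from
finitely many points,
\begin{equation}\label{eq:psi0}
  \Psi=\Psi_0+4|g|\one_{\cW},\qquad \Psi_0'=2h(f-\sgn\,g)=-4h\,\sgn(g)\,\one_{\cW}.
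\end{equation}

\begin{lemma}\label{lem:sos}
Every string $f$, of any length $T$, satisfies
\[
  \Phi_2(f)\ge\int_0^T\Psi^2+4\int_{\cW}|g|\,(2h^2+|g|)+g(0)^2+g(T)^2 .
\]
In particular, $\Phi_2(f)\ge0$ and $\int_0^T\Psi_0^2\le8\Phi_2(f)$.
\end{lemma}
\begin{proof}
We have $(gh)'=h^2+g^2-fg$. By \eqref{eq:psi0}, $(gh\Psi_0)'=(gh)'\Psi_0-4|g|h^2\one_{\cW}$, and therefore
\[
  (h^2+g^2-fg)\Psi=(gh\Psi_0)'+4|g|\,(2h^2+g^2+|g|)\,\one_{\cW}.
\]
At $t=0$ and $t=T$, the boundary conditions give $h^2=(g\pm\tau)^2$. So $|\Psi_0|\le2\tau|g|+2|g|\le3|g|$ and
$|gh\Psi_0|\le3g^2$ at these points. Integrating proves the first claim. The last claim follows from
$\Psi_0^2\le2\Psi^2+32g^2\one_{\cW}$.
\end{proof}

\subsection{Bounding the Error Term}

For the rest of this section, $f$ has length $T=n\lambda$. Define
\[
  E=|\cW|+\frac1{\tau^2}\int_0^T|\Psi_0|+\frac{|g(0)|+|g(T)|}\tau .
\]

\begin{lemma}\label{lem:error}
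If $0<\delta\le1/8$ and $\Phi_2(f)\le\delta^2\tau^4T$, then $E\le36\delta T$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:sos} and Cauchy--Schwarz give $\int|\Psi_0|\le3\delta\tau^2T$. Since $T\ge\tau$, the lemma also gives
$|g(0)|,|g(T)|\le\delta\tau^2\sqrt T\le\delta\tau T$. It remains to show that $|\cW|\le31\delta T$.

The set where $|\Psi_0|\ge\tau^2/2$ has measure at most $6\delta T$. Outside it we have $h^2+2|g|\ge\tau^2/2$, and we
split the remaining points of $\cW$ into two parts.

Where $|g|>\delta\tau^2$, we have $4|g|(2h^2+|g|)\ge\delta\tau^4$. By Lemma~\ref{lem:sos}, this part has measure at most
$\delta T$.

Where $|g|\le\delta\tau^2$, we have $h^2\ge\tau^2/4$. Let $\chi$ be $g$ truncated to $[-\delta\tau^2,\delta\tau^2]$. At $0$
and $T$ we have $|h|\le\tau+|g|\le2T$, so integration by parts gives
\[
  \int_{|g|\le\delta\tau^2}h^2=\int_0^T\chi'h=\big[\chi h\big]_0^T-\int_0^T\chi h'\le6\delta\tau^2T .
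\]
So this part has measure at most $24\delta T$.
\end{proof}

\subsection{From the Error Term to Edit Distance}

The zeros of $g$ cut $[0,T]$ into intervals. For such an interval $I=[a,b]$, put
\[
  e(I)=|\cW\cap I|+\frac1{\tau^2}\int_I|\Psi_0|+\frac{|g(a)|+|g(b)|}\tau ,
\]
so that $\sum_Ie(I)=E$. Call $I$ \emph{good} if $e(I)\le|I|/1000$. We will use that, for either sign $s$,
\begin{equation}\label{eq:clock}
  \frac d{dt}\log\frac1{1-su}=
  \begin{cases}1&\text{where }f=s,\\[2pt]-\dfrac{1+su}{1-su}<0&\text{where }f=-s.\end{cases}
\end{equation}

\begin{lemma}\label{lem:good}
Let $I=[a,b]$ be good, let $s$ be the sign of $g$ in its interior, and let $e=e(I)$. Then $|u|\le1/10$ on $I$, and
\[
  su(a)=-\tau+O(e),\qquad su(b)=\tau+O(e),\qquad |I|=\lambda+O(e).
\]
\end{lemma}
\begin{proof}
Write $\ell=|I|$ and $M=\max_I|h|$, and recall that $\tau\le1/20$. Since $|g|\le1$,
\begin{equation}\label{eq:gh}
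  h^2+|g|\le h^2+2|g|-g^2\le\tau^2+|\Psi_0| .
\end{equation}
Hence $\int_I|g|\le\tau^2(\ell+e)$, and
\begin{equation}\label{eq:drop}
  s\big(h(a)-h(b)\big)=\int_Is(f-g)=\ell-2|\cW\cap I|-\int_I|g|\ge0.99\,\ell .
\end{equation}
The average of $|\Psi_0|$ on $I$ is at most $\tau^2e/\ell$, and by \eqref{eq:psi0} its total variation on $I$ is at most
$4Me$. Thus $\max_I|\Psi_0|\le\tau^2e/\ell+4Me$. By \eqref{eq:drop}, $\ell\le2.03M$, so \eqref{eq:gh} gives
$M^2\le1.001\tau^2+0.009M^2$. We conclude that
\[
  M\le1.01\tau,\qquad\ell\le2.1\tau,\qquad\max_I|\Psi_0|\le10\tau^2e/\ell .
\]
With \eqref{eq:gh}, this gives $|u|\le|g|+|h|\le1/10$ on $I$.

At either endpoint, $|g|\le\tau e\le2.1\tau^2e/\ell$, so $|\tau^2-h^2|\le|\Psi_0|+2|g|\le15\tau^2e/\ell$. Hence
\begin{equation}\label{eq:ends}
  \big||h|-\tau\big|\le15\tau e/\ell\le0.015\tau\qquad\text{at $a$ and $b$.}
\end{equation}
If $\ell<\tau/4$, then $|h|\ge\tau/4$ throughout $I$, because $|h'|\le2$. This would give
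$e\ge|g(b)-g(a)|/\tau\ge\ell/4$, a contradiction. So $\ell\ge\tau/4$, and the error in \eqref{eq:ends} is at most $60e$.

By \eqref{eq:drop}, $s(h(a)-h(b))\ge0.24\tau$. Together with \eqref{eq:ends}, this forces $sh(a)>0>sh(b)$. Since
$u=g-h$ and $|g|\le e$ at the endpoints, the claims about $u(a)$ and $u(b)$ follow. Finally, $f=s$ on $I\setminus\cW$,
so integrating \eqref{eq:clock} gives
\[
  \ell=\log\frac{1-su(a)}{1-su(b)}+O(e)=\log\frac{1+\tau}{1-\tau}+O(e)=\lambda+O(e).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lcs}
The strings $f$ and $f^*$ have a common subsequence of length at least $T-O(E)$.
\end{lemma}
\begin{proof}
Suppose there are $J$ good intervals. The other intervals have total length at most $1000E$, so
$J\lambda\ge T-O(E)$ by Lemma~\ref{lem:good}.

List the point $0$, followed by the two endpoints of each good interval, from left to right. Label $0$ by $-1$, and
label the left and right endpoints of a good interval of sign $s$ by $-s$ and $s$. At a listed point with label $s$,
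we have $|u|\le1/10$ and $u=s\tau+O(e)$. Here $e$ is the error of the point's interval, and $e=0$ for the initial point.

The labels start with $-1$ and change sign at least $J$ times. Suppose consecutive listed points $t\le t'$ have labels
$-s,s$ and errors $e,e'$. By \eqref{eq:clock}, the part of $[t,t']$ where $f=s$ has measure at least
\[
  \log\frac{1-su(t)}{1-su(t')}\ge\lambda-O(e+e').
\]
Match as much of it as possible to one block of $f^*$. The first $\min\{J,n\}$ sign changes have $s=+,-,+,\dots$, so
they can be matched to the blocks of $f^*$ in order. Each $e(I)$ is counted at most four times. The matched length is
therefore at least $\min\{J,n\}\lambda-O(E)\ge T-O(E)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:free}]
Let $\delta\le1/8$. By Lemmas~\ref{lem:error} and~\ref{lem:lcs}, if $\Phi_2(f_{T\pi})\le\delta^2\tau^4T$ then
$\ded(\pi,\mu_n)=O(\delta)$. Taking $\delta$ to be a small constant times $\epsilon$, every $\epsilon$-far input has
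$\Phi_2(f_{T\pi})=\Omega(\lambda^4T\epsilon^2)$. Lemma~\ref{lem:sos} gives nonnegativity. Apply
Proposition~\ref{prop:tester} with $d=5$.
\end{proof}

\section{Lower Bounds for Testing Uniformity in the Parity Trace Model}

We prove both lower bounds together, with $d=3$ for Theorem~\ref{thm:promise} and $d=5$ for Theorem~\ref{thm:free}.

\subsection{Outline of the Argument}

Even with the full sample, testing uniformity on $[n]$ in TV distance requires $\Omega(\sqrt n/\epsilon^2)$ samples
\cite{Pan08,Can22}. By Fact~\ref{fact:edit}, the same holds in edit distance. The quantity $M_d$ is a weighted
geometric mean of $n$ and $\sqrt n/\epsilon^2$. So $M_d=O(\sqrt n/\epsilon^2)$ if $M_d>n$, or if $n$ is bounded. It
therefore suffices to prove a lower bound of $\Omega(\min\{n,M_d\})$ for large $n$.

\subsection{Construction of YES and NO Distributions}

In this section we write $a$ for $+1$ and $b$ for $-1$. Let $\theta=100\epsilon\le1/2$. We use the following
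\emph{gadgets}, each of which is a palindrome with $a$-length $4$ and $b$-length $4$:
\[
  w_\zeta=a^{1+\zeta}\,b^2\,a^{2-2\zeta}\,b^2\,a^{1+\zeta}\quad(\zeta\in\{0,\theta,-\theta\}),
  \qquad w_*=(a^{4/5}b^1)^4\,a^{4/5}.
\]
The gadgets $w_{\pm\theta}$ are a symmetric variant of the dominoes of \cite{FH23}. Define a random gadget $\bm w$ to be
$w_*$ with probability $p$, and otherwise $w_\theta$ or $w_{-\theta}$ with equal probability, where
\[
  p=0\quad\text{if }d=3,\qquad\qquad p=\frac{5\theta^2}{1+5\theta^2}\quad\text{if }d=5 .
\]

Let $N=\lfloor(n-1)/4\rfloor$. The string $f_{2n\mu_n}$ consists of $a^1$, then $N$ copies of $w_0$, then a remainder.
The YES distribution is $\mu_n$. The NO distribution $\bm\pi$ is obtained by replacing the $N$ copies of $w_0$ with
independent copies of $\bm w$, and dividing the resulting block lengths by $2n$. When $d=3$, it is supported on $[n]$.

Each copy of $w_{-\theta}$ contributes an element of mass $(1+\theta)/n$, and each gadget equals $w_{-\theta}$ with
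probability at least $2/9$. For large $n$, with probability at least $0.99$ there are more than $n/25$ such gadgets. In
that case Fact~\ref{fact:edit} gives
\begin{equation}\label{eq:far}
  \dtv(\bm\pi,\mu_n)\ge\ded(\bm\pi,\mu_n)\ge\theta/50>\epsilon .
\end{equation}

\subsection{YES and NO Gadgets Behave Similarly}

For a gadget $w$ and a word $y\in\{a,b\}^t$, let $\inn{w,y}$ be the volume of the set of tuples $r_1<\dots<r_t$ with
$w(r_i)=y_i$ for all $i$. These volumes sum to $8^t/t!$ over the words of length $t$.

\begin{lemma}\label{lem:match}
If $|y|<d$ then $\E\inn{\bm w,y}=\inn{w_0,y}$. Moreover, for every $t$,
\[
  \sum_{|y|=t}\big|\E\inn{\bm w,y}-\inn{w_0,y}\big|\le11\,\theta^2\,16^t/t! .
\]
\end{lemma}
\begin{proof}
Fix a gadget $w$ and write $\inn y=\inn{w,y}$. This quantity is unchanged by reversing $y$. Its sum over the words with
$i$ letters $a$ and $j$ letters $b$ is $4^{i+j}/(i!\,j!)$. These two facts determine $\inn y$ for constant words and for
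$|y|\le2$, which proves the first claim for $d=3$.

For $d=5$, we show that $\inn y$ is a fixed affine function of $\inn{aba}$ and $\inn{bab}$ whenever $|y|\le4$. The sums
above give
\begin{gather*}
  2\inn{aab}+\inn{aba}=32,\qquad 2\inn{aaab}+2\inn{aaba}=128/3,\\
  2\inn{aabb}+2\inn{abab}+\inn{abba}+\inn{baab}=64 .
\end{gather*}
Expanding the products $\inn a\inn{aba}$, $\inn b\inn{aba}$ and $\inn{ab}^2$ according to how the points interleave gives
\[
  \inn{aaba}=\inn{aba},\qquad\inn{abab}+\inn{abba}=2\inn{aba},\qquad4\inn{aabb}+2\inn{abab}=64 .
\]
The same identities hold with $a$ and $b$ exchanged. They yield $\inn{aabb}=32-\inn{aba}-\inn{bab}$, then $\inn{abab}$, and
then all the remaining values. It now suffices to compute
\[
  \inn{w_\zeta,aba}=12+8\zeta-4\zeta^2,\quad\inn{w_\zeta,bab}=8-8\zeta,\quad
  \inn{w_*,aba}=\tfrac{64}5,\quad\inn{w_*,bab}=8 .
\]
Our choice of $p$ gives $\E\inn{\bm w,aba}=12$ and $\E\inn{\bm w,bab}=8$, which are the values for $w_0$.

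For the second claim, $\inn{w_\zeta,y}$ is a homogeneous polynomial of degree $t$ in the five exponents, with nonnegative
coefficients. Each exponent is its value at $\zeta=0$ multiplied by $1$, $1+\zeta$ or $1-\zeta$. So the coefficient of
$\zeta^j$ has absolute value at most $\binom tj\inn{w_0,y}$. Averaging over $\zeta=\pm\theta$ cancels the odd powers, and
leaves an error of at most $\theta^22^t\inn{w_0,y}$. The gadget $w_*$ adds at most $2p\cdot8^t/t!\le10\theta^28^t/t!$ to the sum.
\end{proof}

\subsection{Information Bound}

\begin{lemma}\label{lem:tv}
There is an absolute constant $c>0$ such that, if $1\le m\le c\min\{n,M_d\}$, then the parity traces of $\Poi(m)$ samples from
$\mu_n$ and from $\bm\pi$ have TV distance at most $0.1$.
\end{lemma}
\begin{proof}
Let $\kappa=m/(2n)\le c$. A gadget $w$ produces the subtrace $y$ with probability $e^{-8\kappa}\kappa^{|y|}\inn{w,y}$. In both cases
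the subtrace is nonempty with probability $q=1-e^{-8\kappa}$, and conditioned on this it has law
\[
  P_+(y)=\frac{\kappa^{|y|}\inn{w_0,y}}{e^{8\kappa}-1}\qquad\text{or}\qquad
  Q_+(y)=\frac{\kappa^{|y|}\,\E\inn{\bm w,y}}{e^{8\kappa}-1}.
\]
The parts of the string outside the gadgets are the same in both cases. So it suffices to compare the concatenations of
$\Bin(N,q)$ independent words drawn from $P_+$ and from $Q_+$. Note that $m/4\le Nq\le m$.

\textbf{Step 1: geometric segments.} Let $K=\lceil10^4Nq\rceil=O(m)$. Let $\bm G_1,\dots,\bm G_K$ be independent geometric
variables with $\Pr[\bm G_i=j]=(1-\beta)\beta^j$ for $j\ge0$, where $\beta$ is chosen so that their mean is $\bar\beta=Nq/K$. Then
$10^{-4}/3\le\beta\le\bar\beta\le10^{-4}$.

The sum $\sum_i\bm G_i$ has law $\Poi(\bm\Lambda)$, where $\bm\Lambda$ is a sum of $K$ independent exponential variables, with
$\E\bm\Lambda=Nq$ and $\Var[\bm\Lambda]=Nq\bar\beta$. The KL divergence of $\Poi(x)$ from $\Poi(y)$ is at most $(x-y)^2/y$. By
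convexity and Pinsker's inequality, $\sum_i\bm G_i$ is within TV distance $\sqrt{\bar\beta}\le0.01$ of $\Poi(Nq)$. Also
$\dtv(\Bin(N,q),\Poi(Nq))\le q$ \cite{BH84}, and $q\le0.01$ for small $c$. At a total cost of $0.04$, we may therefore compare
the concatenations of $K$ independent words drawn from
\[
  P=(1-\beta)\sum_{j\ge0}\beta^jP_+^j\qquad\text{and from}\qquad Q=(1-\beta)\sum_{j\ge0}\beta^jQ_+^j,
\]
where products of measures are taken with respect to concatenation.

\textbf{Step 2: one segment.} Let $z=2/\sqrt\beta=\Theta(1)$, and take $c$ so small that $16\kappa z\le1$. For a signed measure on
words, put $\|\nu\|=\sum_y|\nu(y)|z^{|y|}$. This norm is submultiplicative. Since $P_+(a)=P_+(b)\ge1/4$, every word satisfies
$P(y)\ge\frac12(\beta/4)^{|y|}=\frac12z^{-2|y|}$. Hence
\[
  \chi^2(Q\,\|\,P)=\sum_y\frac{(Q(y)-P(y))^2}{P(y)}\le2\|Q-P\|^2 .
\]
Next, $\|\beta P_+\|=\|\beta Q_+\|=\beta(e^{8\kappa z}-1)/(e^{8\kappa}-1)\le2\beta z\le1/2$. Telescoping each $Q_+^j-P_+^j$ and
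applying Lemma~\ref{lem:match},
\[
  \|Q-P\|\le\sum_{j\ge1}j\,2^{1-j}\beta\,\|Q_+-P_+\|
  \le\frac{4\beta}{8\kappa}\sum_{t\ge d}11\,\theta^2\frac{(16\kappa z)^t}{t!}=O(\theta^2\kappa^{d-1}).
\]

\textbf{Step 3: all segments.} The KL divergence of $Q^{\otimes K}$ from $P^{\otimes K}$ is at most
\[
  K\chi^2(Q\,\|\,P)=O\big(m\,\epsilon^4(m/n)^{2d-2}\big)=O\big((m/M_d)^{2d-1}\big).
\]
For small $c$, Pinsker's inequality bounds their TV distance by $0.05$. Concatenation cannot increase this distance.
\end{proof}

By \eqref{eq:far}, a Poissonized tester with success probability $0.65$ distinguishes the two traces in Lemma~\ref{lem:tv} with
advantage at least $0.29$. It must therefore use $\Omega(\min\{n,M_d\})$ samples. This completes the proofs of
Theorems~\ref{thm:promise} and~\ref{thm:free}.

\section{Distribution-Free Sample-Based Property Testing}

We now prove Theorem~\ref{thm:alt}. For bounded $k$, the $O(k/\epsilon)$ learning-based tester suffices \cite{GGR98,FH23}, so we
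assume that $k$ is large. Set
\[
  m=\frac{Ck}{\epsilon\log k},\qquad r=\left\lceil\frac{\log k}{20}\right\rceil,\qquad p_0=3\log k,
\]
where $C$ is a large constant. The tester draws $\Poi(m)$ samples, sorts them, and keeps only the labels.

\subsection{Reduction to Fractional Strings}

Let $F$ be the cumulative distribution function of $\mathcal D$, and put $\tilde f(t)=f(F^{-1}(t/m))$ for $t\in(0,m)$. The tester
sees the Poisson trace of $\tilde f$. If $f$ is $k$-alternating, then so is $\tilde f$. Conversely, given a $k$-alternating
$\tilde g$ on $[0,m]$ and a uniform $\bm\xi\in[0,1]$, the function
\[
  x\mapsto\tilde g\big(m(F(x^-)+\bm\xi\,\mathcal D(\{x\}))\big)
\]
is $k$-alternating, and its expected distance from $f$ under $\mathcal D$ is $|\{\tilde f\ne\tilde g\}|/m$. So if $f$ is
$\epsilon$-far, then $\tilde f$ differs from every $k$-alternating function on measure at least $\epsilon m$.

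Changing $\tilde f$ on a set of small measure has a small effect on this distance and on the law of the trace. We may therefore
assume that $\tilde f$ is a step function, and we rename it $f$. Write $\dist(f,g)=|\{t\in[0,m]:f(t)\ne g(t)\}|$, and let
$\alt(g)$ be the number of sign changes of $g$ on $[0,m]$. Extend $f$ by $+1$ outside $[0,m]$.

\subsection{The Test Statistics}

The Laguerre polynomials $L_j^{(\alpha)}(t)=\sum_{i\le j}(-1)^i\binom{j+\alpha}{j-i}t^i/i!$ are orthogonal for the weight
$t^\alpha e^{-t}$ on $[0,\infty)$, with squared norms $(j+\alpha)!/j!$. They satisfy
$L_j^{(\alpha+1)}=\sum_{i\le j}L_i^{(\alpha)}$ \cite[\S5.1]{Sze75}. Take
\[
  L=L_r^{(3)}=\sum_{j\le r}L_j^{(2)}=\sum_{j\le r}(r-j+1)L_j^{(1)} .
\]
By orthogonality,
\begin{align*}
  S:=\int_0^\infty te^{-t}L^2\,dt&=\sum_{j\le r}(r-j+1)^2(j+1)=\Theta(r^4),\\
  \int_0^\infty t^2e^{-t}L^2\,dt&=\sum_{j\le r}(j+1)(j+2)=\Theta(r^3).
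\end{align*}
Define $\phi(t)=e^{-t}L(t)^2/S$ and $\omega(t)=\int_t^\infty\phi$ for $t\ge0$. Both are nonnegative, and
\begin{equation}\label{eq:kernel}
  \int\omega=\int t\phi=1,\qquad\int t\omega=\frac12\int t^2\phi=O(1/r).
\end{equation}
Expand $\phi=\sum_{j\le2r}\alpha_je^{-t}t^j/j!$ and $\omega=\sum_{j\le2r}\beta_je^{-t}t^j/j!$. The explicit formula for $L$ gives
$\sum_j|\alpha_j|\le4^r(2^{r+3})^2$. Since $\beta_j=\sum_{i\ge j}\alpha_i$, both coefficient sequences have $\ell^1$-norm $O(r16^r)$.

Let $D(t)=|\{s\in\R:f(s)\ne f(s+t)\}|$. The quantities we estimate are
\[
  A=\int_0^\infty\phi(t)D(t)\,dt,\qquad B=\int_0^\infty\omega(t)D(t)\,dt .
\]
Pad the trace $\bm y$ with infinitely many $+1$ symbols on both sides, and put
\[
  \bm Y_j=\#\{i:\bm y_i\ne\bm y_{i+j+1}\},\qquad
  \widehat{\bm A}=\sum_{j\le2r}\alpha_j\bm Y_j,\qquad\widehat{\bm B}=\sum_{j\le2r}\beta_j\bm Y_j .
\]

\begin{lemma}\label{lem:AB}
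We have $\E\widehat{\bm A}=A$, $\E\widehat{\bm B}=B$ and $\Var[\bm Y_0]=O(\E\bm Y_0)$. If $\E\bm Y_0\le2k$, then $\widehat{\bm A}$ and
$\widehat{\bm B}$ have standard deviation $O(k^{0.7})$.
\end{lemma}
\begin{proof}
The padded trace is the trace of $f$ under a Poisson process on all of $\R$. The variable $\bm Y_j$ counts pairs of points with
different labels and exactly $j$ points between them. By the Mecke equation, $\E\bm Y_j=\int D(t)e^{-t}t^j/j!\,dt$, which gives the
expectations.

Deleting one symbol changes $\bm Y_j$ by $O(j+1)$. It leaves $\bm Y_j$ unchanged unless there is a sign change within $j+1$ positions
of that symbol, and only $O((j+1)\bm Y_0)$ symbols have this property. By \eqref{eq:poincare}, $\Var[\bm Y_j]=O((j+1)^3\,\E\bm Y_0)$.
If $\E\bm Y_0\le2k$, the two standard deviations are therefore $O(r^{5/2}16^r\sqrt k)=O(k^{0.7})$.
\end{proof}

\subsection{Separation for Far Functions}

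\begin{lemma}\label{lem:separation}
Suppose $\dist(f,g)\ge\epsilon m$ for every $k$-alternating $g$. Then at least one of the following holds:
\begin{enumerate}
\item the trace has more than $k$ sign changes with probability $1-O(k^{-2})$;
\item $B\ge\epsilon m/2$;
\item $A\ge k-3+\epsilon m/(2p_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $p>0$, define the \emph{cost} of a step function $g$ as $\dist(f,g)+p\cdot\alt(g)$. Let $G(p)$ be the minimum cost among the
finitely many functions that are constant on each block of $f$. Every step function $g$ has cost at least $G(p)$. Indeed, copying
onto each block the value of $g$ at a uniformly random point of that block preserves the expected distance and adds no sign changes.

We first show that
\begin{equation}\label{eq:coarea}
  G(p)\le B+pA\qquad\text{for all }p>0 .
\end{equation}
Let $U(s)=\int_0^\infty\omega(t)f(s-t)\,dt\in[-1,1]$. Then $\int|f-U|=\int(1-fU)=2B$. Also
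$U'(s)=\int_0^\infty\phi(t)(f(s)-f(s-t))\,dt$, so $\int|U'|\le2A$. For a uniform $\bm\theta\in[-1,1]$, the function $\sgn(U-\bm\theta)$ has
expected distance at most $B$ from $f$. By the coarea formula, it has at most $\frac12\int|U'|\le A$ sign changes in expectation. This
proves \eqref{eq:coarea}.

\textbf{Case 1.} Some minimizer $g$ for $p=p_0$ has $\alt(g)>k$. Every maximal interval on which $g$ is constant contains measure at
least $p_0$ where $f=g$, since otherwise negating $g$ on that interval would lower the cost. With probability at least
$1-(k+2)e^{-p_0}$, the sample contains such a point in each of the first $k+2$ intervals. This gives the first conclusion.

\textbf{Case 2.} Every minimizer for $p=p_0$ has at most $k$ sign changes. For small $p$ the only minimizer is $f$, and $\alt(f)>k$.
Since $G$ is a minimum of finitely many affine functions, there is some $p\in(0,p_0]$ with two minimizers $g_1,g_2$ such that
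$\alt(g_1)\le k<\alt(g_2)$.

For a block boundary $x$ of $f$, let $g^x$ equal $g_1$ before $x$ and $g_2$ after $x$. The costs of $g^x$ and of the opposite splice
sum to at most $2G(p)+2p$, and each is at least $G(p)$. So $g^x$ has cost at most $G(p)+2p$. As $x$ moves from $0$ to $m$, the value
$\alt(g^x)$ moves from $\alt(g_2)$ to $\alt(g_1)$ in steps of size at most $2$. Hence $k-1\le\alt(g^x)\le k$ for some $x$, and this
function has distance at least $\epsilon m$ from $f$. With \eqref{eq:coarea}, we obtain
\[
  B+pA\ge G(p)\ge\epsilon m+p(k-3).
\]
If $B<\epsilon m/2$, then $A\ge k-3+\epsilon m/(2p)\ge k-3+\epsilon m/(2p_0)$.
\end{proof}

\subsection{Correctness of the Tester}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
The tester rejects if the trace has more than $k$ sign changes, if $\widehat{\bm A}>k+\epsilon m/(4p_0)$, or if
$\widehat{\bm B}>3\epsilon m/8$. Otherwise it accepts. Note that $\epsilon m/p_0=\Omega(k/\log^2k)$, which is much larger than $k^{0.7}$.

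\textbf{Completeness.} If $f$ is $k$-alternating, the trace has at most $k$ sign changes. The extension of $f$ has at most $k+2$ sign
changes, so $\bm Y_0\le k+2$ and $D(t)\le(k+2)t$. By \eqref{eq:kernel}, $A\le k+2$ and $B=O(k/r)$. Thus $B\le\epsilon m/4$ when $C$ is
large enough. By Lemma~\ref{lem:AB} and Chebyshev's inequality, the tester accepts with probability $1-o(1)$.

\textbf{Soundness.} Suppose $f$ is far. If $\E\bm Y_0>2k$, then Lemma~\ref{lem:AB} gives $\bm Y_0>k+2$ with probability $1-O(1/k)$, and
in that event the unpadded trace has more than $k$ sign changes. Otherwise both estimators have standard deviation $O(k^{0.7})$, and
each of the three conclusions of Lemma~\ref{lem:separation} makes the tester reject with probability $1-o(1)$.
\end{proof}

\end{document}
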